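\documentclass[a4paper,11pt]{article}

\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\disk}{\overline{\mathbb{D}}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{An elementary proof that absence of zeros implies\\ strong spatial mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Regts proved that the hard-core measure satisfies strong spatial mixing on a hereditary family of bounded degree graphs whenever the independence polynomials of the family have no zeros near the interval from $0$ to the fugacity.
We give a short elementary proof of this theorem, with an explicit rate of the same order.
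It uses neither Montel's theorem, nor the cluster expansion, nor Shearer's bound.
The main step is to differentiate the vertex deletion recurrence, after which Jensen's formula gives the only estimate that is needed.
\end{abstract}

\section{Introduction}
Deterministic approximation algorithms for partition functions usually rest on one of two hypotheses.
Weitz's method~\cite{Weitz} needs a form of strong spatial mixing, while Barvinok's method~\cite{Barvinok,PatelRegts} needs a region of the complex plane that is free of zeros.
Regts~\cite{Regts} linked the two by deducing strong spatial mixing from absence of zeros.
His proof for the hard-core model depends on Montel's theorem on functions that omit three values, a result strong enough to imply Picard's theorems.
The purpose of this paper is to show that much less is needed.

\subsection{The hard-core model}
The \emph{independence polynomial} of a finite graph $G=(V,E)$ is
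\[
Z_G(z)=\sum_{\substack{I\subseteq V\\ I\text{ independent}}}z^{|I|}.
\]
For $\lambda>0$ the \emph{hard-core measure} $\mu=\mu_{G,\lambda}$ gives probability $\lambda^{|I|}/Z_G(\lambda)$ to the independent set $I$.
A \emph{boundary condition} on $\Lambda\subseteq V$ is a map $\sigma:\Lambda\to\{0,1\}$ with $\sigma^{-1}(1)$ independent. We identify it with the event $I\cap\Lambda=\sigma^{-1}(1)$.
Given two boundary conditions $\sigma,\tau$ on $\Lambda$, we write $d_G(v,\sigma\neq\tau)$ for the distance from $v$ to the set on which they differ.

The measure satisfies \emph{strong spatial mixing} on a family $\G$ with exponential rate $r>1$ if, for some constant $C$, the inequality
\begin{equation}\label{eq:ssm}
\Big|\Pr_\mu[v\in I\mid\sigma]-\Pr_\mu[v\in I\mid\tau]\Big|\leq Cr^{-d_G(v,\sigma\neq\tau)}
\end{equation}
holds for all $G\in\G$, all $v\in V(G)$ and all boundary conditions $\sigma,\tau$ on a common set $\Lambda\not\ni v$.
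We call $\G$ \emph{hereditary} if it contains all induced subgraphs of its members, and we write $\G_\Delta$ for the graphs of maximum degree at most $\Delta$.

The following is the main theorem of~\cite{Regts}, where the rate is stated as $1+\exp(-O(\lambda/\eps))$.

\begin{theorem}[{\cite[Theorem 1]{Regts}}]\label{thm:main}
Let $\Delta\geq2$ and let $\G\subseteq\G_\Delta$ be hereditary.
Let $\lambda^\star,\eps>0$, and suppose that $Z_G(z)\neq0$ whenever $G\in\G$ and $z\in\C$ is at distance less than $\eps$ from $[0,\lambda^\star]$.
Then at each $\lambda\in(0,\lambda^\star]$ strong spatial mixing holds on $\G$ with exponential rate $r=1+e^{-4\lambda/\eps}$.
\end{theorem}

The same argument gives the sharper rate that Regts obtained for claw-free graphs.

\begin{theorem}[{\cite[Theorem 2]{Regts}}]\label{thm:claw}
Let $\Delta\geq2$. At each $\lambda>0$ strong spatial mixing holds on the claw-free graphs in $\G_\Delta$ with exponential rate $r=1+(\lambda\Delta)^{-1/2}$.
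\end{theorem}

\subsection{Graph homomorphism measures}
For completeness we also treat the remaining theorem of~\cite{Regts}, which is independent of the first two.
Let $A$ be a symmetric $q\times q$ matrix with positive entries.
The measure $\mu_{G,A}$ gives a coloring $\psi:V\to\{1,\ldots,q\}$ probability proportional to $\prod_{uv\in E}A_{\psi(u),\psi(v)}$.
A boundary condition is now a coloring of $\Lambda$, and strong spatial mixing means that~\eqref{eq:ssm} holds with each of the events $\psi(v)=i$ in place of $v\in I$.

\begin{theorem}[{\cite[Theorem 3]{Regts}}]\label{thm:hom}
Let $\Delta\geq3$, $q\geq2$, $0<\alpha<2\pi/(3\Delta)$ and $0<\eta<1$, and put $\delta_\Delta=\sin(\alpha/2)\cos(\alpha\Delta/2)$.
If $A$ is real and symmetric and $|A_{i,j}-1|<(1-\eta)\delta_\Delta$ for all $i,j$, then strong spatial mixing holds for $\mu_{G,A}$ on $\G_\Delta$ with exponential rate $1/(1-\eta)$.
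\end{theorem}

No new method is required here. We check that the hypothesis implies Dobrushin's condition~\cite{Dobrushin}, so that zeros need not be considered.

\subsection{Related work}
On lattices, the relation between zeros and decay of correlations goes back to Dobrushin and Shlosman~\cite{DS}.
Gamarnik~\cite{Gamarnik} derived a weaker form of strong spatial mixing from absence of zeros, for a restricted class of bounded degree graphs.
For recent progress on the converse implication see Peters, Regts and Reppekus~\cite{PRR}.

We keep the outline of~\cite{Regts}: the two probabilities in~\eqref{eq:ssm} are holomorphic functions of the fugacity, they agree to high order at $0$, and a bound on their size carries this agreement to $\lambda$.
In~\cite{Regts} the agreement comes from the cluster expansion. The bound comes from Montel's theorem away from $0$ and from Shearer's bound near $0$.

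The first of these steps has since been simplified.
Shao and Ye~\cite{ShaoYe} replaced the cluster expansion by a Christoffel--Darboux type identity on trees, and Shao and Shi~\cite{ShaoShi} replaced it by a divisibility relation with a bijective proof.
The latter is the closest work to ours, and it still takes its bound from Montel's theorem.
Our Lemma~\ref{lem:local} is such a divisibility relation, and we claim no novelty for it.
The exchange that proves it was used by Bencs~\cite{Bencs}, and is familiar from disagreement percolation~\cite{vdB,vdBS}.

Our contribution is to the second step.
Elementary bounds are known under \emph{multivariate} zero-freeness (see~\cite{CLV} and~\cite[Section 4]{Regts}), but Theorem~\ref{thm:main} does not assume this, and we know of no earlier proof of it that avoids Montel's theorem.
The two devices we use are classical in other settings.
Differentiating a three-term identity is the idea behind Borel's approach to Picard's theorem~\cite{Borel} and behind the $abc$ theorem for polynomials~\cite{Mason}.
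Lemma~\ref{lem:jensen} is a standard type of estimate in Nevanlinna theory, cf.~\cite{RubelTaylor}.

\subsection{Overview of proof}
Suppose that the boundary conditions first differ at distance $d$ from $v$.
By conditioning further we may assume that only $n\leq\Delta^d$ vertices are free.
Agreement to high order at $0$ gains a factor of about $\rho^d$, for some $\rho<1$.
The obvious bound on the logarithms of the functions involved is $O(n)$, which may be too large for this gain to absorb.
Montel's theorem gives a bound that does not depend on the graph at all.
This is more than is necessary, since $O(\log n)=O(d)$ is already enough.

The weaker bound is easy to get.
The occupation probability of $v$ is a quotient of two simple expressions in logarithmic derivatives of independence polynomials.
A logarithmic derivative is a sum of at most $n$ terms $1/(z-\zeta)$, so numerator and denominator are $O(n)$ away from the zeros $\zeta$.
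By Jensen's formula the logarithm of their quotient is then $O(\log n)$ on average.

Section~\ref{sec:tools} contains the one analytic lemma that we need.
Theorems~\ref{thm:main} and~\ref{thm:claw} are proved in Section~\ref{sec:ind}, and Theorem~\ref{thm:hom} in Section~\ref{sec:hom}.
Section~\ref{sec:conclude} ends the paper with a question.

\section{Tools}\label{sec:tools}
\subsection{Convention}
We write $\disk$ for the closed unit disk, and call a function holomorphic on $\disk$ if it is holomorphic on some neighbourhood of $\disk$.
The average of a function $u$ over the unit circle is denoted by $\langle u\rangle$.

\subsection{Some complex analysis}
We use the following form of Jensen's formula: if $h$ is holomorphic on $\disk$ and $h(0)=1$, then $\langle\log|h|\rangle\geq0$.

\begin{lemma}\label{lem:jensen}
Let $f$ be holomorphic and without zeros on $\disk$, with $f(w)=1+O(w^k)$ near $0$ for some integer $k\geq1$.
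Suppose that $f=a/b$, where $a$ and $b$ are holomorphic on $\disk$, bounded there by $M$ in absolute value, and $a(0)=b(0)=1$.
Then for $0<\rho<1$,
\[
\big|\log|f(\rho)|\big|\leq\frac{4\rho^k}{1-\rho}\log M.
\]
\end{lemma}
\begin{proof}
Off the finitely many common zeros of $a$ and $b$, the function $u=\log|f|$ is the difference of the nonnegative functions $\log(M/|b|)$ and $\log(M/|a|)$.
By Jensen's formula each of them has average at most $\log M$, so $\langle|u|\rangle\leq2\log M$.

Since $f$ has no zeros, $u$ is the real part of a series $\log f(w)=\sum_{j\geq k}c_jw^j$ that converges uniformly on $\disk$.
Hence $c_j=2\langle u\,w^{-j}\rangle$ and $|c_j|\leq4\log M$.
Now put $w=\rho$ and sum over $j\geq k$.
\end{proof}

\section{The hard-core model}\label{sec:ind}
For a vertex $v$ of a graph $H$, with closed neighbourhood $N[v]$, define the \emph{ratio}
\[
Q_{H,v}(z)=\frac{Z_{H\setminus N[v]}(z)}{Z_H(z)}.
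\]
Thus $Q_{H,v}(0)=1$, and $\lambda Q_{H,v}(\lambda)$ is the probability that $v\in I$ under $\mu_{H,\lambda}$.
We write $B_G(v,k)$ for the set of vertices at distance at most $k$ from $v$ in $G$.

\subsection{Nearby vertices determine the first coefficients}
\begin{lemma}\label{lem:local}
Let $k\geq0$, and let $H_1,H_2$ be induced subgraphs of $G$ that both contain $v$ and have the same vertices in $B_G(v,k)$.
Then $Q_{H_1,v}(z)-Q_{H_2,v}(z)=O(z^{k+1})$ near $0$.
\end{lemma}
\begin{proof}
Fix $m\leq k+1$ and consider the pairs $(I_1,I_2)$ with $I_i$ independent in $H_i$ and $|I_1|+|I_2|=m$.
The coefficients of $z^m$ in
\[
zZ_{H_1\setminus N[v]}Z_{H_2}\qquad\text{and}\qquad zZ_{H_1}Z_{H_2\setminus N[v]}
\]
count the pairs with $v\in I_1$ and the pairs with $v\in I_2$, respectively.

Given a pair with $v\in I_1\cup I_2$, let $W$ be the component of $v$ in the subgraph of $G$ induced by $I_1\cup I_2$.
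It has at most $k+1$ vertices, so it lies in $B_G(v,k)$, and hence in both $H_1$ and $H_2$.
Exchange $I_1\cap W$ with $I_2\cap W$.
Both sets stay independent, and neither their union nor $m$ changes.
So this is an involution that interchanges the conditions $v\in I_1$ and $v\in I_2$.
The two polynomials therefore agree modulo $z^{k+2}$, and it remains to divide by $zZ_{H_1}Z_{H_2}$.
\end{proof}

\subsection{Absence of zeros makes ratios quotients of small functions}
In the next two lemmas $\G\subseteq\G_\Delta$ is hereditary, $\Delta\geq2$, and $U\subseteq\C$ is an open set containing $0$ on which no $Z_G$ with $G\in\G$ has a zero.

\begin{lemma}\label{lem:quotient}
For each compact $S\subset U$ there is a constant $K\geq1$ with the following property.
If $H\in\G$ has at most $n$ vertices and $v\in V(H)$, then $Q_{H,v}=a/b$, where $a$ and $b$ are holomorphic on $U$, $a(0)=b(0)=1$, and $|a|,|b|\leq Kn$ on $S$.
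\end{lemma}
\begin{proof}
Sorting independent sets according to whether they contain $v$ gives
\[
\frac{Z_H}{Z_{H-v}}=1+z\,\frac{Z_{H\setminus N[v]}}{Z_{H-v}}.
\]
Differentiate this and multiply by $Z_{H-v}$. With $L_F=Z_F'/Z_F$, the result is
\begin{equation}\label{eq:key}
Z_H\cdot\underbrace{\big(L_H-L_{H-v}\big)}_{a}
=Z_{H\setminus N[v]}\cdot\underbrace{\big(1+zL_{H\setminus N[v]}-zL_{H-v}\big)}_{b}.
\end{equation}
So $a=Q_{H,v}\,b$, and in particular $a(0)=b(0)=1$.

Choose $\delta>0$ such that $U$ contains the $\delta$-neighbourhood of $S$.
If $F$ is an induced subgraph of $H$, then $Z_F$ has at most $n$ zeros $\zeta$, counted with multiplicity, and they all lie outside $U$.
Hence $L_F(z)=\sum_\zeta1/(z-\zeta)$ is holomorphic on $U$ and $|L_F|\leq n/\delta$ on $S$.
We can therefore take $K=1+2(1+\max_{z\in S}|z|)/\delta$.
\end{proof}

\subsection{From quotients to strong spatial mixing}
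\begin{lemma}\label{lem:ssm}
Let $g:\disk\to U$ be holomorphic, with $g(0)=0$ and $g(\rho)=\lambda>0$ for some $\rho\in(0,1)$.
Then at $\lambda$ strong spatial mixing holds on $\G$ with every exponential rate $r\in(1,1/\rho)$.
\end{lemma}
\begin{proof}
Let $K$ be given by Lemma~\ref{lem:quotient} for $S=g(\disk)$.
Take $G,v,\Lambda,\sigma,\tau$ as in~\eqref{eq:ssm} and put $d=d_G(v,\sigma\neq\tau)$.
If $d=\infty$, the two probabilities are equal. Otherwise we show that
\begin{equation}\label{eq:explicit}
\Big|\Pr_\mu[v\in I\mid\sigma]-\Pr_\mu[v\in I\mid\tau]\Big|\leq\frac{8\rho^{d-1}}{1-\rho}\,(\log K+d\log\Delta).
\end{equation}
This suffices because $r\rho<1$.
For $d=1$ the right-hand side exceeds $1$, so let $d\geq2$.

The probability $\Pr_\mu[v\in I\mid\sigma]$ is an average of the corresponding probabilities for the extensions of $\sigma$ to $\Lambda\cup(V(G)\setminus B_G(v,d-1))$, and likewise for $\tau$.
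Any such extensions of $\sigma$ and $\tau$ still first differ at distance $d$.
So we may assume that $\Lambda$ contains all vertices outside $B_G(v,d-1)$.

Let $H_1\in\G$ be obtained from $G$ by deleting $\Lambda$ and all neighbours of $\sigma^{-1}(1)$.
Conditioned on $\sigma$, the set $I\setminus\Lambda$ has law $\mu_{H_1,\lambda}$.
Define $H_2$ in the same way from $\tau$.
Both graphs lie in $B_G(v,d-1)$, so they have at most $\Delta^d$ vertices.
They have the same vertices in $B_G(v,d-2)$, because the deletion of a vertex $u$ depends only on the boundary condition in $N[u]$.
In particular $v$ lies in both or in neither.
If it lies in neither, both probabilities are $0$.

Otherwise the two probabilities are $p_i=\lambda Q_{H_i,v}(\lambda)\in(0,1]$ for $i=1,2$.
Write $Q_{H_i,v}=a_i/b_i$ as in Lemma~\ref{lem:quotient}, and consider
\[
f=\frac{Q_{H_1,v}}{Q_{H_2,v}}\circ g=\frac{(a_1b_2)\circ g}{(a_2b_1)\circ g}.
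\]
The four independence polynomials in $Q_{H_1,v}/Q_{H_2,v}$ have no zeros in $U$, so $f$ is holomorphic and without zeros on $\disk$.
Lemma~\ref{lem:local} and $g(0)=0$ give $f(w)=1+O(w^{d-1})$.
Thus Lemma~\ref{lem:jensen} applies with $k=d-1$ and $M=(K\Delta^d)^2$.
Since $|p_1-p_2|\leq|\log p_1-\log p_2|=|\log f(\rho)|$, it yields~\eqref{eq:explicit}.
\end{proof}

Only the choice of $g$ remains.
For Theorem~\ref{thm:main} we take a logarithm, as in~\cite[Lemma 2.2.3]{Barvinok} and~\cite{Regts}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the open $\eps$-neighbourhood of $[0,\lambda^\star]$, and put
\[
x=e^{-2\lambda/\eps},\qquad\rho=\sqrt{1-x},\qquad g(w)=-\frac{\eps}{2}\log(1-\rho w).
\]
Then $g(0)=0$ and $g(\rho)=\lambda$.
For $w\in\disk$ the number $1-\rho w$ has positive real part, and its modulus lies between $1-\rho\geq x/2$ and $2$.
Hence
\[
-\frac{\eps}{2}\log2\leq\Re g(w)\leq\lambda+\frac{\eps}{2}\log2,\qquad|\Im g(w)|\leq\frac{\eps}{2}\cdot\frac{\pi}{2}.
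\]
As $(\log2)^2+(\pi/2)^2<4$, it follows that $g(\disk)\subset U$.
Finally, $r=1+x^2$ satisfies $r^2=1+2x^2+x^4<\sum_{j\geq0}x^j=\rho^{-2}$, so Lemma~\ref{lem:ssm} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
As in~\cite{Regts}, the zero-free region comes from two known results.
If $G$ is claw-free, then all zeros of $Z_G$ are real~\cite{CS}, and hence negative.
If $G\in\G_\Delta$, then $Z_G(z)\neq0$ for $|z|<(\Delta-1)^{\Delta-1}/\Delta^\Delta$~\cite{Shearer,ScottSokal}, and this radius exceeds $1/(e\Delta)$.
Claw-free graphs form a hereditary family, so we may take $U=\C\setminus(-\infty,-1/(e\Delta)]$.

The Koebe function $w/(1-w)^2$ maps the open unit disk onto $\C\setminus(-\infty,-1/4]$.
So for $0<t<1$ the function
\[
g(w)=\frac{4}{e\Delta}\cdot\frac{tw}{(1-tw)^2}
\]
maps $\disk$ into $U$ and fixes $0$.
Let $r=1+(\lambda\Delta)^{-1/2}$. As $t\to1$ we have $g(1/r)\to4r\lambda/e>\lambda$.
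For $t$ close to $1$ there is therefore a $\rho\in(0,1/r)$ with $g(\rho)=\lambda$, and Lemma~\ref{lem:ssm} applies.
\end{proof}

\section{Graph homomorphism measures}\label{sec:hom}
We verify Dobrushin's condition and then recall the standard coupling argument that goes with it.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Put $\delta=(1-\eta)\delta_\Delta$ and $x=\alpha\Delta/2<\pi/3$.
Since $\tan x\geq x$, we have $\Delta\delta_\Delta\leq x\cos x\leq x/\sqrt{1+x^2}<3/4$.
Hence $\delta<1/4$, and $\gamma=\delta/(1-\delta)$ satisfies $\gamma\Delta\leq1-\eta$.

Given all other colors, a vertex $u$ has color $i$ with probability proportional to $\prod_{w\sim u}A_{i,\psi(w)}$.
Let $\nu$ be the distribution obtained by omitting the factor $X(i)=A_{i,\psi(w)}$ of one neighbour $w$.
As $|X-1|\leq\delta$, the standard deviation of $X$ under $\nu$ is at most $\delta$.
Restoring the factor therefore moves $\nu$ in total variation distance by
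\[
\frac{\mathbb{E}_\nu|X-\mathbb{E}_\nu X|}{2\,\mathbb{E}_\nu X}\leq\frac{\gamma}{2}.
\]
So recoloring one neighbour changes the conditional distribution at $u$ by at most $\gamma$.

Consider the following Markov chain on pairs of colorings $(\psi_1,\psi_2)$ that extend $\sigma$ and $\tau$, respectively.
Pick $u\notin\Lambda$ uniformly, and resample $(\psi_1(u),\psi_2(u))$ from an optimal coupling of the two conditional distributions.
Take any stationary distribution of this chain.
Each coordinate is an irreducible Glauber dynamics, so the marginals are $\mu_{G,A}(\cdot\mid\sigma)$ and $\mu_{G,A}(\cdot\mid\tau)$.
By stationarity the numbers $p_u=\Pr[\psi_1(u)\neq\psi_2(u)]$ satisfy $p_u\leq\gamma\sum_{w\sim u}p_w$ for $u\notin\Lambda$. Also $p_u=0$ if $u\in\Lambda$ and $\sigma(u)=\tau(u)$.
Induction on $k$ now gives $p_u\leq(1-\eta)^k$ whenever $d_G(u,\sigma\neq\tau)\geq k$.
Taking $u=v$ proves the theorem with $C=1$.
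\end{proof}

\section{Concluding remarks}\label{sec:conclude}
Since no normal family is involved, the constant in Theorem~\ref{thm:main} can be read off from the proof.
The set $g(\disk)$ stays within $7\eps/8$ of $[0,\lambda]$, so~\eqref{eq:explicit} holds with $\rho=(1-e^{-2\lambda/\eps})^{1/2}$ and $K=1+16(1+\lambda+\eps)/\eps$.

Identity~\eqref{eq:key} reflects the fact that a vertex has two states, so that one zero-free polynomial splits into two terms.
With $q\geq3$ states there are $q$ terms.
Differentiating $q-1$ times leads to a quotient of Wronskians, but the denominator may vanish to high order at $0$, or even identically, and Lemma~\ref{lem:jensen} no longer applies directly.

\begin{question}
Can the argument of Section~\ref{sec:ind} be extended to models with $q\geq3$ states, assuming only univariate zero-freeness of the partition functions with boundary conditions?
\end{question}

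\end{document}
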